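\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of interior H\"older regularity]{A short proof of interior H\"older regularity for the stationary linearized Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of I-Kun Chen: in a bounded convex domain, a square integrable stationary solution of the linearized cutoff Boltzmann equation with H\"older continuous incoming data is bounded, and H\"older continuous in the interior. The proof rests on a translation of the velocity variable, the concavity of the distance to the boundary, and a Neumann series. It covers hard spheres and every exponent below $1$, and it needs no smoothness of the boundary.
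\end{abstract}
\maketitle

\section{Introduction}

A gas held out of equilibrium by its boundary is described by a stationary solution of the Boltzmann equation. Near a Maxwellian, such solutions were constructed by Guiraud \cite{Guiraud} in convex domains and by Esposito, Guo, Kim, and Marra \cite{EGKM} in general ones. For the linearized equation with incoming data in a $C^1$ convex domain, Chen \cite{Chen} proved that they are locally H\"older continuous of any order below $\frac12$ that the data allow.

Chen's method has since been developed in several directions. Chen, Hsia, and Kawagoe \cite{CHK,CHK2} sharpened its estimates and reached differentiability in domains of positive Gaussian curvature. Wu and Wang \cite{WW} adapted it to soft potentials in strictly convex domains, where they obtain exponents up to $1^-$. By other methods, H.~Chen and Kim \cite{CK} proved weighted $C^{1,\beta}$ estimates for diffuse reflection in strictly convex domains, and Chen, Chuang, Hsia, and Su \cite{CCHS} obtained fractional Sobolev regularity from velocity averaging.

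Our purpose is to give a simpler proof of the main theorem of \cite{Chen}. We first describe the setting.

Let $\Omega\subset\R^3$ be a bounded convex open set of diameter $R$. The equation is
\begin{equation}\label{SBE}
\zeta\cdot\nabla_x f(x,\zeta)=Lf(x,\zeta),\qquad x\in\Omega,\ \zeta\in\R^3,
\end{equation}
where $L$ is the collision operator linearized at $\pi^{-3/2}e^{-|\zeta|^2}$, with a nontrivial cross section of the form
\begin{equation}\label{cross}
B=|\zeta_*-\zeta|^\gamma\beta(\theta),\qquad 0\le\beta(\theta)\le C\cos\theta\sin\theta,\qquad 0\le\gamma\le1.
\end{equation}
We use the standard description of $L$ from \cite{Grad,Caflisch,ChenHsia}, collected for \eqref{cross} in \cite[Section 2]{CHK}. One has $Lf=-\nu f+Kf$, where
\begin{align*}
\nu(\zeta)&=\beta_0\int_{\R^3}e^{-|\eta|^2}|\eta-\zeta|^\gamma\,d\eta\ \ge\ \nu_0,\\
Kf(x,\zeta)&=\int_{\R^3}k(\zeta,\eta)f(x,\eta)\,d\eta,
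\end{align*}
with constants $\beta_0,\nu_0>0$. The kernel $k$ is symmetric and, for $\zeta\ne\eta$,
\begin{equation}\label{kernel}
|k(\zeta,\eta)|\le \frac{C_1E(\zeta,\eta)}{|\zeta-\eta|},\qquad
|\nabla_\zeta k(\zeta,\eta)|\le \frac{C_1(1+|\zeta|)E(\zeta,\eta)}{|\zeta-\eta|^2},
\end{equation}
where
\[
E(\zeta,\eta)=\exp\Big(-\frac{|\zeta-\eta|^2}{8}-\frac{(|\zeta|^2-|\eta|^2)^2}{8|\zeta-\eta|^2}\Big).
\]
These facts are also the starting point of \cite{Chen}, and they are the only results we quote.

From now on, $C$ denotes constants depending only on $R$, the cross section, and the exponent $\sigma$ below. We write $\|\cdot\|_p$ for the $L^p$ norm in all the variables of a function. Differentiating under the integral sign shows that $\nabla\nu$ is bounded, so
\begin{equation}\label{damping}
|e^{-\nu(\zeta)s}-e^{-\nu(\xi)s}|\le Cse^{-\nu_0s}|\zeta-\xi|,\qquad s\ge0.
\end{equation}
Also,
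\begin{equation}\label{kappa}
|k(\zeta,\eta)|\le\kappa(\zeta-\eta),\qquad \kappa(v):=C_1|v|^{-1}e^{-|v|^2/8}\in L^1\cap L^2.
\end{equation}
Hence $K$ has norm at most $\|\kappa\|_1$ on both $L^2$ and $L^\infty$.

For $x\in\Omega$ and $\zeta\neq0$, let $\tau_-(x,\zeta)$ be the time $s>0$ at which $x-s\zeta$ reaches $\partial\Omega$, and let $p(x,\zeta)$ be the point reached. The pairs $(p(x,\zeta),\zeta)$ form the incoming boundary $\Gamma_-$. If $\partial\Omega$ is $C^1$ with outer normal $n$, this is the usual set $\{(X,\zeta):X\in\partial\Omega,\ \zeta\cdot n(X)<0\}$. Put
\begin{align*}
Jg(x,\zeta)&=e^{-\nu(\zeta)\tau_-(x,\zeta)}g(p(x,\zeta),\zeta),\\
Su(x,\zeta)&=\int_0^{\tau_-(x,\zeta)}e^{-\nu(\zeta)s}u(x-s\zeta,\zeta)\,ds,
\end{align*}
so that $\|Su\|_\infty\le\nu_0^{-1}\|u\|_\infty$. As in \cite{Chen}, a solution of \eqref{SBE} with incoming data $g=f|_{\Gamma_-}$ is a function satisfying
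\begin{equation}\label{inteq}
f=Jg+SKf\qquad\text{almost everywhere in }\Omega\times\R^3.
\end{equation}
Solutions are thus determined up to null sets, and pointwise statements refer to a suitable representative.

\begin{thm}\label{main}
Assume \eqref{cross} and let $0<\sigma<1$. Let $f\in L^2(\Omega\times\R^3)$ solve \eqref{SBE} with incoming data $g$. Suppose that, for some $\phi\in L^2(\R^3)$ and $M>0$,
\begin{align}
|g(X,\eta)|&\le\phi(\eta),\label{data1}\\
|g(X,\eta)-g(Y,\omega)|&\le M\big(|X-Y|^2+|\eta-\omega|^2\big)^{\sigma/2}\label{data2}
\end{align}
whenever $(X,\eta),(Y,\omega)\in\Gamma_-$. Then
\begin{equation}\label{bounded}
\|f\|_\infty\le C\big(M+\|\phi\|_2+\|f\|_2\big).
\end{equation}
Moreover, for all $x,y\in\Omega$ and $\zeta,\xi\in\R^3$,
\begin{equation}\label{holder}
|f(x,\zeta)-f(y,\xi)|\le C\big(M+\|f\|_\infty\big)\,d_0^{-\sigma}\big(|x-y|^2+|\zeta-\xi|^2\big)^{\sigma/2},
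\end{equation}
where $d_0=\min\{d(x),d(y)\}$ and $d$ is the distance to $\partial\Omega$.
\end{thm}

The theorem of \cite{Chen} assumes in addition that $\sigma<\frac12$, $\gamma<1$, and $\partial\Omega$ is $C^1$. It takes $f$ and $\phi$ square integrable with the weight $\nu$, and it has $(1+d_0^{-1})^3$ in place of $d_0^{-\sigma}$. Since $\nu\ge\nu_0$ and $d_0^{-\sigma}\le(1+d_0^{-1})^3$, it is contained in Theorem \ref{main}.

We now explain the strategy. We keep from \cite{Chen} the twice iterated equation, a device that goes back to Vidav \cite{Vidav}:
\begin{equation}\label{three}
f=Jg+SKJg+S(KSKf)=:I+II+III.
\end{equation}
All three terms are estimated in one norm. For two distinct points $(x,\zeta)$ and $(y,\xi)$ of $\Omega\times(\R^3\setminus\{0\})$, write
\[
\delta=\big(|x-y|^2+|\zeta-\xi|^2\big)^{1/2},\qquad \eps=\delta/d_0 .
\]
Let $\HH$ be the space of functions on this set for which
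\[
\|u\|_\HH:=\sup|u|+\sup\eps^{-\sigma}|u(x,\zeta)-u(y,\xi)|<\infty.
\]
Pairs with $\eps>1$ contribute at most $2\sup|u|$. In bounding this norm we may therefore assume $\eps\le1$, and we use $\eps\le\eps^\sigma$ and $\delta\le R\eps$ without further mention. We shall show that $KSKf$ and $Jg$ belong to $\HH$, and that $S$ and $K$ preserve $\HH$. The simplification comes from three places.

First, the smoothing of $KSK$ is obtained in \cite{Chen,CHK,CHK2,WW} by rewriting it as a singular integral over $\Omega$, which is then split into regions. We instead fix the time of flight $s$ and cancel a displacement $h$ in space by a displacement $h/s$ in velocity. This is the finite difference form of a known exchange of space and velocity derivatives. That exchange underlies the Mixture Lemma of Liu and Yu \cite{LiuYu,KLN} and is used for stationary problems in \cite{CK}. The extension by zero that we use with it appears in \cite{CCHS}.

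Second, \cite{Chen} varies position, direction, and speed separately for each term of \eqref{three}. This gives nine estimates, with separate cases for small velocities and a dyadic decomposition of $\Omega$. We compare two arbitrary trajectories at once by estimating the \emph{ratio} of their exit times. No negative power of the speed then appears.

Third, boundedness is reached in \cite{Chen} by a bootstrap through mixed norms, after Golse and Poupaud \cite{GP}. We separate short flights from long ones, as in the $L^2$--$L^\infty$ method of Guo \cite{Guo,EGKM}, and sum a Neumann series. Only \eqref{kappa} is needed for this.

Section \ref{sec:mix} treats the operator $KSK$. Section \ref{sec:convex} contains the geometry and the estimate of $III$, and Section \ref{sec:bdry} the estimates of $I$ and $II$. In Section \ref{sec:bdd} we prove boundedness and finish the proof of Theorem \ref{main}.

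\section{Smoothing by collision and transport}\label{sec:mix}

This section is devoted to the following lemma.

\begin{lem}\label{mix}
Let $f$ be a bounded Borel function on $\Omega\times\R^3$ and let $G=KSKf$. Then
\[
|G(x,\zeta)-G(y,\xi)|\le C\sup|f|\,\big(|x-y|^\sigma+|\zeta-\xi|\big).
\]
In particular, $\|G\|_\HH\le C\sup|f|$.
\end{lem}

We need the well-known regularity of $k$ in velocity. The computation is that of Caflisch \cite{Caflisch}.

\begin{prop}\label{kshift}
For all $\zeta,w\in\R^3$,
\[
\int_{\R^3}\Big(|k(\zeta+w,\eta)-k(\zeta,\eta)|+|k(\zeta,\eta+w)-k(\zeta,\eta)|\Big)\,d\eta\le C|w|.
\]
Consequently, for bounded $u$,
\begin{equation}\label{KLip}
|Ku(x,\zeta)-Ku(x,\xi)|\le C\sup|u|\,|\zeta-\xi|.
\end{equation}
\end{prop}

\begin{proof}
Write $\eta=\zeta+r\omega$ with $r>0$ and $|\omega|=1$. By \eqref{kernel}, the symmetry of $k$, and $1+|\eta|\le(1+|\zeta|)(1+r)$,
\[
|\nabla_\zeta k|+|\nabla_\eta k|\le C(1+|\zeta|)\,\frac{1+r}{r^2}\,e^{-r^2/8}\,e^{-(r+2\zeta\cdot\omega)^2/8}.
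\]
The integral of the last factor over the unit sphere is
\[
2\pi\int_{-1}^1e^{-(r+2|\zeta|t)^2/8}\,dt\le\frac{C}{1+|\zeta|}.
\]
Hence $\int(|\nabla_\zeta k|+|\nabla_\eta k|)\,d\eta\le C$ uniformly in $\zeta$. It remains to write each difference as the integral of a derivative along a segment. For almost every $\eta$, this segment misses the diagonal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
Let $\sup|f|=1$. The dependence on velocity is controlled by \eqref{KLip} with $u=SKf$, so we take $\xi=\zeta$. For $s>0$, define
\[
u_s(z,\eta)=e^{-\nu(\eta)s}Kf(z,\eta)\quad(z\in\Omega),\qquad u_s(z,\eta)=0\quad(z\notin\Omega).
\]
By \eqref{damping} and \eqref{KLip}, for every $z\in\R^3$ both the supremum and the Lipschitz constant of $u_s(z,\cdot)$ are at most $C(1+s)e^{-\nu_0s}$. A ray that leaves a convex set does not return, so
\[
G(x,\zeta)=\int_0^\infty A_s(x)\,ds,\qquad A_s(x):=\int_{\R^3}k(\zeta,\eta)\,u_s(x-s\eta,\eta)\,d\eta.
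\]
In $A_s(y)$, replace $\eta$ by $\eta+w$, where $w=(y-x)/s$:
\[
A_s(y)=\int_{\R^3}k(\zeta,\eta+w)\,u_s(x-s\eta,\eta+w)\,d\eta.
\]
The space argument is now the same as in $A_s(x)$. Proposition \ref{kshift} and \eqref{kappa} therefore give
\[
|A_s(x)-A_s(y)|\le C(1+s)e^{-\nu_0s}\min\{1,|w|\}\le C(1+s)e^{-\nu_0s}s^{-\sigma}|x-y|^\sigma.
\]
Since $\sigma<1$, the right-hand side is integrable over $s\in(0,\infty)$.
\end{proof}

\section{Trajectories in a convex domain}\label{sec:convex}

In this section and the next, we label the two points $(x,\zeta)$ and $(y,\xi)$ so that
\[
\tau:=\tau_-(x,\zeta)\le\tau':=\tau_-(y,\xi).
\]
We write $x_s=x-s\zeta$ and $y_s=y-s\xi$. The exit points are $x_\tau$ and $y_{\tau'}$, and
\begin{equation}\label{spread}
|(x_s,\zeta)-(y_s,\xi)|\le(1+s)\delta.
\end{equation}

\begin{prop}\label{geometry}
With this notation,
\begin{align}
\min\{d(x_s),d(y_s)\}&\ge(1-s/\tau)\,d_0\qquad(0\le s\le\tau),\label{geo1}\\
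|x_\tau-y_{\tau'}|&\le2R(1+\tau)\,\eps,\label{geo2}\\
0\le e^{-\nu(\xi)\tau}-e^{-\nu(\xi)\tau'}&\le C\eps.\label{geo3}
\end{align}
\end{prop}

\begin{proof}
The open ball $B(y,d_0)$ lies in $\Omega$, and $y_{\tau'}\in\overline\Omega$. Shrinking the ball towards $y_{\tau'}$ and using convexity, we find
\[
B\big(y_s,(1-s/\tau')d_0\big)\subset\Omega\qquad(0\le s<\tau').
\]
The same holds for $x_s$ with $\tau$ in place of $\tau'$. This proves \eqref{geo1}.

Since $x_\tau\notin\Omega$, it also shows that $(1-\tau/\tau')d_0\le|x_\tau-y_\tau|$. By \eqref{spread},
\begin{equation}\label{ratio}
1-\tau/\tau'\le(1+\tau)\eps.
\end{equation}
Now \eqref{geo2} follows from
\[
|x_\tau-y_{\tau'}|\le|x_\tau-y_\tau|+(1-\tau/\tau')|y-y_{\tau'}|\le(1+\tau)\delta+R(1+\tau)\eps.
\]

Finally, put $a=\nu(\xi)\tau$ and $t=\nu(\xi)(\tau'-\tau)$. From $1-e^{-t}\le\min\{1,t\}$ we get $(a+t)(1-e^{-t})\le(1+a)t$. Hence
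\[
e^{-a}-e^{-a-t}\le(1+a)e^{-a}\frac{t}{a+t}=(1+a)e^{-a}(1-\tau/\tau').
\]
By \eqref{ratio} and $\tau\le a/\nu_0$, this is at most $C\eps$.
\end{proof}

\begin{prop}\label{preserve}
For $u\in\HH$ we have $\|Su\|_\HH+\|Ku\|_\HH\le C\|u\|_\HH$.
\end{prop}

\begin{proof}
Let $\|u\|_\HH=1$. Then $|Su|+|Ku|\le C$. Changing first $x$ and then $\zeta$, we obtain from \eqref{kappa} and \eqref{KLip}
\[
|Ku(x,\zeta)-Ku(y,\xi)|\le\|\kappa\|_1\eps^\sigma+C\delta\le C\eps^\sigma.
\]
For $S$, we write
\begin{align*}
Su(x,\zeta)-Su(y,\xi)={}&\int_0^\tau e^{-\nu(\zeta)s}\big[u(x_s,\zeta)-u(y_s,\xi)\big]\,ds\\
&+\int_0^\tau\big[e^{-\nu(\zeta)s}-e^{-\nu(\xi)s}\big]u(y_s,\xi)\,ds\\
&-\int_\tau^{\tau'}e^{-\nu(\xi)s}u(y_s,\xi)\,ds.
\end{align*}
In absolute value, the second term is at most $C\delta$ by \eqref{damping}, and the third is at most $C\eps$ by \eqref{geo3}. By \eqref{spread} and \eqref{geo1}, the first is at most
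\[
\int_0^\tau e^{-\nu_0s}\Big(\frac{(1+s)\eps}{1-s/\tau}\Big)^\sigma ds
\le C\eps^\sigma\int_0^\tau\frac{e^{-\nu_0s/2}}{(1-s/\tau)^\sigma}\,ds.
\]
Splitting at $s=\tau/2$ bounds the last integral by
\[
\frac4{\nu_0}+\frac{\tau e^{-\nu_0\tau/4}}{1-\sigma}\le C.\qedhere
\]
\end{proof}

For bounded $f$, Lemma \ref{mix} and Proposition \ref{preserve} give
\begin{equation}\label{III}
\|III\|_\HH\le C\sup|f|.
\end{equation}

\section{Propagation of the regularity of the incoming data}\label{sec:bdry}

\begin{prop}\label{boundary}
If $g$ is bounded and satisfies \eqref{data2}, then
\[
\|I\|_\HH+\|II\|_\HH\le C(M+\sup|g|).
\]
\end{prop}

\begin{proof}
Since $II=SK(I)$, Proposition \ref{preserve} leaves only $I=Jg$ to be estimated. We have $|I|\le\sup|g|$ and
\begin{align*}
I(x,\zeta)-I(y,\xi)={}&e^{-\nu(\zeta)\tau}\big[g(x_\tau,\zeta)-g(y_{\tau'},\xi)\big]\\
&+\big[e^{-\nu(\zeta)\tau}-e^{-\nu(\xi)\tau}\big]g(y_{\tau'},\xi)\\
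&+\big[e^{-\nu(\xi)\tau}-e^{-\nu(\xi)\tau'}\big]g(y_{\tau'},\xi).
\end{align*}
By \eqref{data2} and \eqref{geo2}, the first term is bounded by
\[
Me^{-\nu_0\tau}\big(3R(1+\tau)\eps\big)^\sigma\le CM\eps^\sigma.
\]
The other two are bounded by $C\eps\sup|g|$, by \eqref{damping} and \eqref{geo3} respectively.
\end{proof}

\section{From square integrability to boundedness}\label{sec:bdd}

The last ingredient is the following proposition.

\begin{prop}\label{L2Linf}
If $g$ is bounded and $f\in L^2(\Omega\times\R^3)$ satisfies \eqref{inteq}, then
\[
\|f\|_\infty\le C\big(\sup|g|+\|f\|_2\big).
\]
\end{prop}

\begin{proof}
Let $u=Kf\in L^2$ and $F(x)=\|f(x,\cdot)\|_{L^2(\R^3)}$, both extended by zero for $x\notin\Omega$. After changing $f$ on a null set, we may assume that $f$ is Borel and $F$ is finite everywhere. Put $t_0=(2\|\kappa\|_1)^{-1}$. Split $S=S_0+S_1$, where $S_0$ integrates over the times $s<t_0$ and $S_1$ over the times $s>t_0$. Applying $K$ to \eqref{inteq} gives
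\begin{equation}\label{neumann}
u=h+KS_0u,\qquad h:=KJg+KS_1u.
\end{equation}

We first show that $h$ is bounded. By \eqref{kappa} and the Cauchy--Schwarz inequality, $|u(z,\eta)|\le\|\kappa\|_2F(z)$ for all $z$ and $\eta$. The function $\eta\mapsto F(x-s\eta)$ has $L^2$ norm $s^{-3/2}\|f\|_2$. A second use of the Cauchy--Schwarz inequality thus yields
\begin{align*}
|KS_1u(x,\zeta)|&\le\|\kappa\|_2\int_{t_0}^\infty\!\int_{\R^3}\kappa(\zeta-\eta)F(x-s\eta)\,d\eta\,ds\\
&\le\|\kappa\|_2^2\,\|f\|_2\int_{t_0}^\infty s^{-3/2}\,ds.
\end{align*}
Hence $\|h\|_\infty\le C(\sup|g|+\|f\|_2)$.

The map $(x,\zeta)\mapsto(x-s\zeta,\zeta)$ preserves Lebesgue measure, so $S_0$ has norm at most $t_0$ on both $L^2$ and $L^\infty$. Therefore $KS_0$ has norm at most $\frac12$ on both spaces. Iterating \eqref{neumann}, we get
\[
u=\sum_{j=0}^{N-1}(KS_0)^jh+(KS_0)^Nu.
\]
The sum is bounded by $2\|h\|_\infty$, and the remainder tends to $0$ in $L^2$. Thus $\|u\|_\infty\le2\|h\|_\infty$, and the claim follows from $f=Jg+Su$.
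\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_*\in\Omega$, and let $(X,\eta)\in\Gamma_-$. For $\omega\ne0$ with $|\omega-\eta|<1$, apply \eqref{data1} and \eqref{data2} at the point $(p(x_*,\omega),\omega)\in\Gamma_-$ to obtain
\[
|g(X,\eta)|\le\phi(\omega)+M(1+R)^\sigma.
\]
Averaging in $\omega$ gives $\sup|g|\le C(M+\|\phi\|_2)$. Proposition \ref{L2Linf} now proves \eqref{bounded}.

Choose a Borel representative with $\sup|f|=\|f\|_\infty$. By Fubini's theorem, $K$ and $S$ respect equality almost everywhere, so \eqref{three} holds almost everywhere. By \eqref{III} and Proposition \ref{boundary},
\begin{equation}\label{total}
\|I+II+III\|_\HH\le C\big(M+\sup|g|+\|f\|_\infty\big).
\end{equation}

It remains to remove $\sup|g|$ from this bound. The continuous function $Jg$ equals $f-SKf$ almost everywhere, so $|Jg|\le C\|f\|_\infty$ everywhere. For $(X,\eta)\in\Gamma_-$ and small $t>0$, we have $X+t\eta\in\Omega$ and
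\[
Jg(X+t\eta,\eta)=e^{-\nu(\eta)t}g(X,\eta).
\]
Letting $t\to0$ gives $\sup|g|\le C\|f\|_\infty$.

By \eqref{total}, the representative $I+II+III$ of $f$ therefore satisfies \eqref{holder} for $\zeta,\xi\neq0$. For each $x$ it is uniformly continuous in velocity. It thus extends to zero velocity, and \eqref{holder} passes to the limit.
\end{proof}

\end{document}
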